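\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\trans}{^{\mathrm{\scriptscriptstyle T}}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{cov}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Critical Dimensions for Estimation and Prediction under Arbitrary Preferential Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infill asymptotic theory for Gaussian processes usually assumes that the sampling
locations are chosen without reference to the process. We allow them to depend on
the whole realization in an arbitrary and unknown way, and we determine which
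parameters of the Mat\'ern model can still be learned. The answer is governed by
the box-counting dimension of the design in $\mathbb{R}^d$. The smoothness $\nu$
can be estimated consistently when this dimension is above $d-\min(\nu,1)$, and
cannot when it is below. The microergodic parameter $\sigma^2/\rho^{2\nu}$ can be
estimated consistently if and only if the dimension tends to $d$. Its minimax
error is the dimension deficit, up to a factor logarithmic in that deficit. The
range $\rho$ cannot be estimated for any $d$, even if only one percent of a grid
is withheld. Withholding one percent also makes maximum likelihood inconsistent,
whereas our estimators succeed for all qualifying designs simultaneously.
Prediction intervals remain valid after inflation by the square root of an
iterated logarithm, and this inflation is necessary. The main lower bounds come
from a coupling under which two mutually singular Mat\'ern processes take exactly
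the same values on a large random set.
\end{abstract}

\section{Introduction}

A geostatistical analysis almost always treats the observation locations as
fixed. Yet monitors are placed where pollution is suspected, wells are drilled
where the ore looks rich, and satellite retrievals are lost under clouds that are
related to the quantity being measured. In each case the design depends on the
process, through a mechanism that the analyst is rarely able to write down.

For designs that do not depend on the process, inference is now well understood.
The standard model is a mean zero Gaussian process $Z$ on $\mathbb{R}^d$ with the
Mat\'ern covariance
\begin{equation}\label{eq:matern}
\Cov\{Z(s),Z(s+u)\}=\frac{\sigma^2(\|u\|/\rho)^\nu}{\Gamma(\nu)2^{\nu-1}}
\mathcal{K}_\nu(\|u\|/\rho),
\end{equation}
where $\rho$ is the range and $\nu$ the smoothness \citep{Stein1999}. On a bounded
domain with $d\le3$, \citet{Zhang2004} showed that $\sigma^2$ and $\rho$ can be
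estimated consistently only through the microergodic parameter
$c=\sigma^2/\rho^{2\nu}$. \citet{Kaufman2013} proved that, for known $\nu$, joint
maximum likelihood estimates $c$ at the root-$n$ rate along any increasing
sequence of designs. The range becomes identifiable when $d\ge4$
\citep{Anderes2010,Pillai2026}. The smoothness can be estimated as well
\citep{Loh2015}, and \citet{Simas2026} and \citet{Castruccio2026} have recently
developed efficient likelihood theory that includes it.

Much less is known when the design depends on the process. \citet{Diggle2010}
called this preferential sampling, showed that ignoring it can bias variograms and
predictions, and proposed a joint model for the process and the locations.
\citet{Pati2011} proved posterior consistency in such a model, and a recent
preprint (arXiv:2511.03158) shows that certain moment estimators remain consistent
within a point process framework. These results rest on assumptions about how the
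locations arise. It might seem that some such assumption is unavoidable. With
independent observations, adversarial deletion of a fixed fraction of the data
generally causes an error that does not vanish with the sample size
\citep[e.g.][]{Diakonikolas2025}.

Here we make no assumption on the mechanism and ask what can still be learned. We
show that the size of the observed design, measured by its dimension, decides the
matter, and that each Mat\'ern parameter has its own threshold. Suppose, for
example, that someone inspects the whole realization and then reports its values
at any $m$ of the $n$ points of a regular grid. Then $\nu$ is recoverable if
$m\ge n^{1-\min(\nu,1)/d+\epsilon}$. The parameter $c$ is recoverable if and only
if $m=n^{1-o(1)}$. The range is not recoverable, in any dimension, even if
$m\ge0.99\,n$.

This also bears on the link between estimation and prediction examined by
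\citet{Kaufman2013}. In every dimension, kriging is asymptotically efficient and
reports the right variance once $c$ and $\nu$ are correct \citep{Stein1993}. With
fixed designs, these are all the identifiable parameters only when $d\le3$. Under
arbitrary selection of a design of full dimension, they are all the identifiable
parameters for every $d$.

The closest earlier result that we know is in probability. Extending
\citet{Balka2014}, \citet{Angel2018} proved that fractional Brownian motion of
index $H$ on the line is not H\"older of any higher order on any set of box
dimension above $1-H$. Our threshold for $\nu$ is a version of that theorem for
every dimension and smoothness. The threshold for $c$ needs different arguments,
because a change in $c$ leaves the regularity of the paths unchanged. Its upper
bound zooms in on the densest part of the design, as is done with microsets in
fractal geometry \citep{Furstenberg2008}. Its lower bound combines the finite range
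decomposition of \citet{Bauerschmidt2013} with random cutouts
\citep{Mandelbrot1972}.

\section{Asymptotic Theory for Arbitrary Sampling Mechanisms}

\subsection{Preliminaries}

Let $D=[0,1)^d$, with $d\ge1$ arbitrary, and let $Z$ have covariance
\eqref{eq:matern} and continuous paths. The parameter $\theta=(c,\rho,\nu)$ lies in
$\Theta=(0,\infty)\times[\rho_L,\infty)\times[\nu_L,\nu_U]$, where $\rho_L>0$ and
$0<\nu_L<\nu_U<\infty$. The spectral density is
\[
f_\theta(\omega)=c\,a_\nu(\rho^{-2}+\|\omega\|^2)^{-\alpha},\qquad
\alpha=\nu+d/2,\qquad a_\nu=\frac{\Gamma(\alpha)}{\pi^{d/2}\Gamma(\nu)}.
\]
A {\em sampling mechanism} is any conditional distribution of a finite set
$S\subset D$ given the entire path of $Z$. We observe $S$ and the values of $Z$ on
$S$. The mechanism is unknown.

A {\em cell of level $j$} is a half-open dyadic subcube of $D$ of side $2^{-j}$.
We write $h_Q$ for the side of a cell $Q$, and $N_j(S)$ for the number of cells of
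level $j$ that meet $S$. Call $S$ {\em $(J,\gamma)$-thick} if
\[
N_J(S)\ge2^{(d-\gamma)J},
\]
that is, if it has dimension at least $d-\gamma$ at resolution $2^{-J}$. This can
be checked from the observed locations. The grid
$\Lambda_J=2^{-J}\mathbb{Z}^d\cap D$ has $n=2^{dJ}$ points, and a subset containing
a fraction $p$ of them is thick with $\gamma=d\log(1/p)/\log n$.

Fix a sequence $\gamma_J\in[1/J,d]$. A component of $\theta$ is {\em estimable} if
some sequence of estimators converges to it in probability as $J\to\infty$, for
every $\theta\in\Theta$ and every sequence of mechanisms that return
$(J,\gamma_J)$-thick designs. Our main result is the following.

\begin{theorem}\label{thm:main}
In every dimension $d$:
\begin{enumerate}
\item $\nu$ is estimable if $\limsup\gamma_J<\min(\nu_L,1)$, and is not estimable
if $\limsup\gamma_J>\min(\nu_L,1)$;
\item $c$ is estimable if and only if $\gamma_J\to0$;
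\item $\rho$ is not estimable.
\end{enumerate}
Each negative statement holds even if the other two components are known.
\end{theorem}

The positive statements follow from Theorems \ref{thm:c} and \ref{thm:nu}, and the
negative ones from Theorem \ref{thm:lower}.

We use some standard Gaussian tools. The first is Dudley's entropy bound
\citep{Adler2007}. The second is concentration: a $\varsigma$-Lipschitz function of
a standard normal vector, or the supremum of a centred Gaussian process with
variances at most $\varsigma^2$, exceeds its mean by $x\varsigma$ with probability
at most $e^{-x^2/2}$. The third is Gebelein's inequality, which says that
transforming two jointly normal variables cannot increase their absolute
correlation. If $U_1,\dots,U_m$ are jointly standard normal with correlation matrix
$H$, it gives
\begin{equation}\label{eq:gebelein}
\Var\Big\{\frac1m\sum_i g(U_i)\Big\}
\le\frac{\Var\{g(U_1)\}}{m^2}\sum_{i,j}|H_{ij}|
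\le\Var\{g(U_1)\}\,(\|H\|/m)^{1/2}.
\end{equation}

Put $r=\lceil2\nu_U\rceil+d+1$ and $R=4dr^2$. Unless stated otherwise, polynomials
have degree less than $r$. A {\em block of scale $h$} is a cube of side $Rh$. A
block made up of $R^d$ cells of one level is {\em full} if each of these cells
meets $S$. A {\em contrast of scale $h$} is a variable $\int Z\,d\mu$, where $\mu$
has total variation at most one, annihilates polynomials, and is carried by a
closed block of scale $h$. For any set $B$ let
\[
\osc(B)=\inf_P\sup_B|Z-P|,
\]
the infimum being over polynomials. By duality, the oscillation of a block is the
supremum of the contrasts carried by its closure. The letter $C$ denotes positive
constants that may change from line to line. In Lemma \ref{lem:basic} and Theorems
\ref{thm:c} and \ref{thm:pred} they depend only on $d,\rho_L,\nu_L$ and $\nu_U$.
Elsewhere they may also depend on the true parameter, but never on $J$ or $\gamma$.

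\begin{lemma}\label{lem:basic}
Let $c=1$.
\begin{enumerate}
\item[(i)] Two contrasts of scales $h'\le h$ have covariance at most $Ch'^{2\nu}$
in absolute value.
\item[(ii)] If $B$ is a block of scale $h$ and $x\ge0$, then
$\pr\{\osc(B)>C(1+x)h^\nu\}\le e^{-x^2}$.
\item[(iii)] If $B$ is full and $y\in B$, there is a linear combination
$\tilde Z(y)$ of the observations in $B$, with weights depending only on $y$, $B$
and $S$, such that $|\tilde Z(y)-Z(y)|\le3\osc(B)$.
\item[(iv)] Let $\Sigma$ be the covariance matrix at finitely many locations under
a spectral density $f>0$, and let $v$ hold the values there of a smooth compactly
supported function $\phi$. Then $v\trans\Sigma^{-1}v\le\int|\hat\phi|^2/f$. If
$f\ge C^{-1}(1+\|\omega\|^2)^{-\alpha}$, as holds for $f_\theta$, and all other
locations are at distance at least $u\in(0,d^{1/2}]$ from $s$, then
$(\Sigma^{-1})_{ss}\le Cu^{-2\nu}$. Equivalently, the conditional variance at $s$
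is at least $u^{2\nu}/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Taylor's theorem, a contrast of scale $h$ has
$|\hat\mu(\omega)|\le C\min(1,\|h\omega\|^r)$. Since $r>2\nu$, the covariance is at
most $C\int\min(1,\|h'\omega\|^r)\|\omega\|^{-2\nu-d}\,d\omega\le Ch'^{2\nu}$.

(ii) Write $Z=Z_0+Z_1$, where $Z_0$ contains the frequencies $\|\omega\|\le1/h$.
Then $\osc(B)\le\sup_B|Z_1|+Ch^r\max\sup_B|\partial Z_0|$, the maximum being over
partial derivatives $\partial$ of order $r$. The processes $h^{-\nu}Z_1(h\,\cdot)$
and $h^{r-\nu}(\partial Z_0)(h\,\cdot)$ have spectral densities at most
$C\min(1,\|\omega\|^{-2\nu_L-d})$. By Dudley's bound, their expected suprema over a
cube of side $R$ are at most $C$. Hence $E\osc(B)\le Ch^\nu$, and concentration
together with (i) gives the tail bound.

(iii) We use the norming set argument of \citet{Jetter1999}. By Markov's inequality
for polynomials, the first partial derivatives of $P$ are bounded on $B$ by
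$2r^2(Rh)^{-1}\sup_B|P|$. So $|P|\ge\sup_B|P|/2$ throughout one of the $R^d$ cells,
and that cell meets $S$. By the Hahn--Banach theorem there are weights on $S\cap B$,
of total absolute value at most $2$, that reproduce $P(y)$ for every polynomial.
These weights define $\tilde Z(y)$.

(iv) For any vector $\lambda$, Fourier inversion and the Cauchy--Schwarz inequality
give $(\lambda\trans v)^2\le\lambda\trans\Sigma\lambda\int|\hat\phi|^2/f$. This is
the first claim. For the second, take $\phi$ to be a bump of height one and radius
$u$ centred at $s$.
\end{proof}

\subsection{Estimation of the Microergodic Parameter}

We first show that the usual estimator does not survive even slight selection.

\begin{theorem}\label{thm:ml}
Let $d\le3$, let $\nu$ be known, and let $\hat c_{\rm ML}$ be the maximum likelihood
estimator of $c$ when the range is restricted to an interval $[\rho_L,\rho_U]$
containing its true value. For every $\epsilon>0$ there are $\eta>0$ and mechanisms
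that delete points from $\Lambda_J$ such that, with probability tending to one, the
fraction deleted is less than $\epsilon$ and $\hat c_{\rm ML}<(1-\eta)c$.
\end{theorem}

\begin{proof}
For $d\le3$, Mat\'ern measures with the same $c$ and $\nu$ are equivalent on $D$
\citep[Theorem 2]{Zhang2004}, so we may assume that the true range is $\rho_L$. Let
$\Sigma$ be the covariance matrix of the vector $z$ of grid values, and let
$\Omega=\Sigma^{-1}$. The estimator of $c$ at a fixed range is non-increasing in
that range for every design and data vector \citep[Lemma 1]{Kaufman2013}. Hence
$\hat c_{\rm ML}/c\le z_S\trans\Sigma_{SS}^{-1}z_S/|S|$.

Let $e_s=(\Omega z)_s/\Omega_{ss}^{1/2}$ be the standardized leave-one-out residuals
and $H$ their correlation matrix. Since $f_\theta\ge2^{-2\alpha J}/C$ on
$[-2^J\pi,2^J\pi]^d$, Parseval's identity gives $\|\Omega\|\le C2^{2\nu J}$. Also
$1/\Omega_{ss}$ is at most the variance of an $r$th difference along the grid with
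endpoint $s$, so $\Omega_{ss}\ge2^{2\nu J}/C$ by Lemma \ref{lem:basic}(i). Thus
$\|H\|\le C_1$ for some constant $C_1$.

Choose $T$ with $T^2\ge2C_1$ and $p=2\Phi(-T)<\epsilon$, and delete
$A=\{s:|e_s|>T\}$. Block inversion gives
\[
z\trans\Omega z-z_S\trans\Sigma_{SS}^{-1}z_S=e_A\trans H_{AA}^{-1}e_A\ge2|A|.
\]
In probability, $z\trans\Omega z/n\to1$, and $|A|/n\to p$ by \eqref{eq:gebelein}.
Therefore $\hat c_{\rm ML}/c\le(1-2p)/(1-p)+o_p(1)$.
\end{proof}

The likelihood is dominated by the finest scale, and that is where this mechanism
acts. To disturb a coarser scale, a mechanism must leave holes of that size in the
design. A thick design cannot have many holes at most scales, and our estimator is
built on this fact.

Given $J$ and $\gamma$, put
\[
\beta=\min(\nu_L,1/4),\quad \ell=\lceil3\beta^{-1}\log_2(1/\gamma)\rceil,\quad
L=2^\ell,\quad K=\lfloor J/(2\ell)\rfloor .
\]
For $1/J\le\gamma\le\gamma_0$, both $K$ and $L$ are as large as we wish if
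$\gamma_0$ is small. The estimator has three steps.

First, choose nested windows. Let $W_0=D$. The {\em children} of $W_k$ are its
$L^{2d}$ subcells of side $h_k=L^{-2k-2}$. For $k=0,\dots,K-1$, let $W_{k+1}$ be a
child that maximizes $N_J(S\cap W_{k+1})$.

Second, estimate a scale in each window. Let $b_k=Lh_k$ and let $\mathbf{e}$ be the
first coordinate vector. Let $X_k$ be the set of lower corners $x$ of children for
which the blocks $x+ib_k\mathbf{e}+[0,Rh_k)^d$ $(i=0,\dots,r)$ lie in $W_k$. Then
$|X_k|\ge L^{2d}/2$. For $x\in X_k$ define
\[
T_k(x)=\sum_{i=0}^r(-1)^i\binom riZ(x+ib_k\mathbf{e}).
\]
If the $r+1$ blocks are full, let $\tilde T_k(x)$ be the same sum with $\tilde Z$
from Lemma \ref{lem:basic}(iii) in place of $Z$. Otherwise let $\tilde T_k(x)=0$.
Let $\hat\tau_k$ be the median of $|\tilde T_k(x)|$ over $X_k$, divided by
$\Phi^{-1}(3/4)$.

Third, fit a line in the manner of \citet{Rousseeuw1984}. Choose
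$(\hat t,\hat\nu)\in\mathbb{R}\times[\nu_L,\nu_U]$ to minimize the
$\lceil3K/4\rceil$th smallest of the numbers $|\log\hat\tau_k^2-t-2\nu\log b_k|$.
Set
\[
\hat c=e^{\hat t}/V(\hat\nu),\qquad
V(\nu)=a_\nu\int|1-e^{i\omega_1}|^{2r}\|\omega\|^{-2\nu-d}\,d\omega .
\]

\begin{theorem}\label{thm:c}
There are $\gamma_0>0$ and $C$ such that, for every $\theta\in\Theta$ and
$1/J\le\gamma\le\gamma_0$, the following holds with probability at least
$1-2^{1-J}$. For all $(J,\gamma)$-thick sets $S$ simultaneously,
\[
|\log(\hat c/c)|+J|\hat\nu-\nu|\le C\gamma\log(1/\gamma).
\]
\end{theorem}

\begin{proof}
By scale equivariance we may take $c=1$. Let $\tau_k^2=\Var\{T_k(x)\}$. For
$z\ge0$ we have
$0\le\|\omega\|^{-2\alpha}-(z+\|\omega\|^2)^{-\alpha}\le\alpha z\|\omega\|^{-2\alpha-2}$.
Since $r>\nu+1$ and $b_k\le1/L$, rescaling the spectral integral gives
\begin{equation}\label{eq:tau}
|\log\tau_k^2-\log V(\nu)-2\nu\log b_k|\le CL^{-2}.
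\end{equation}

{\em Step 1: the chosen windows have few holes.} Let $v_k$ be the fraction of
children of $W_k$ that miss $S$, and let $n_k=N_J(S\cap W_k)$. By construction,
$n_{k+1}\ge n_k/\{(1-v_k)L^{2d}\}$. Also $n_0\ge2^{(d-\gamma)J}$ and
$n_K\le2^{dJ}L^{-2dK}$. Hence $\prod_k(1-v_k)\ge2^{-\gamma J}$. As $J\le4\ell K$,
\begin{equation}\label{eq:holes}
\sum_{k<K}v_k\le4K\ell\gamma .
\end{equation}

{\em Step 2: the process is typical along every sequence of windows.} Fix a
non-random sequence $W_0,\dots,W_{K-1}$, each a child of the one before. Let $F_k$
be the empirical distribution function of $T_k(x)/\tau_k$ over $x\in X_k$, and let
$w_k=\int|F_k-\Phi|$ be its Wasserstein distance from the standard normal. Let $O_k$
be the maximum of $h_k^{-\nu}\osc(B)$ over the blocks $B$ made up of children of
$W_k$.

Since $r\ge\alpha$, the spectral density of $T_k$ is at most
$C\min(b_k^{2\alpha},\|\omega\|^{-2\alpha})$. Its periodization over
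$(2\pi/h_k)\mathbb{Z}^d$ is therefore at most $Cb_k^{2\alpha}$. By Parseval's
identity, the correlation matrix of $\{T_k(x):x\in X_k\}$ has norm at most
$C(b_k/h_k)^d=CL^d$. Applying \eqref{eq:gebelein} to indicators of half-lines gives
\[
Ew_k\le CL^{-d/4}\int\{\Phi(u)\Phi(-u)\}^{1/2}\,du\le CL^{-\beta}.
\]

If the variables $T_k(x)/\tau_k$ are perturbed, $w_k$ changes by at most the root
mean square of the perturbations. So $\sum_kw_k$ is a Lipschitz function of a
standard normal vector, with squared constant at most
\[
\sup_\lambda\Var\Big\{\sum_k\sum_{x\in X_k}\lambda_k(x)T_k(x)/\tau_k\Big\},
\]
where the supremum is over $\lambda$ with $|X_k|\sum_x\lambda_k(x)^2\le1$ for each
$k$. The term for one $k$ has variance at most $CL^d/|X_k|\le CL^{-d}$. Each
$2^{-r}T_k(x)$ is a contrast of scale $b_k$, and $\sum_x|\lambda_k(x)|\le1$. By Lemma
\ref{lem:basic}(i), the terms for $k\ne k'$ thus have covariance at most
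$CL^{-2\nu|k-k'|}$. The squared Lipschitz constant is therefore at most
$CKL^{-2\beta}$.

Similarly, $\sum_kO_k$ is the supremum of a Gaussian process whose variances are at
most $CK$, by Lemma \ref{lem:basic}(i). Lemma \ref{lem:basic}(ii) and a union bound
over at most $L^{2d}$ blocks give $EO_k\le C\ell^{1/2}$.

There are at most $2^{dJ}$ sequences of windows. Apply concentration to both sums,
with $x^2=2(d+1)J\log2\le C\ell K$. With probability at least $1-2^{1-J}$, every
sequence of windows satisfies
\begin{equation}\label{eq:typical}
\sum_{k<K}E_k\le CK\ell^{1/2}L^{-\beta}\le CK\gamma^2,\qquad
E_k=w_k+L^{-\nu}O_k .
\end{equation}
This event does not involve $S$, and we work on it from now on.

{\em Step 3: most scale estimates are accurate.} Take any thick $S$, with the
windows it selects. When the blocks attached to $x$ are full, Lemma
\ref{lem:basic}(iii) gives $|\tilde T_k(x)-T_k(x)|\le C\tau_kL^{-\nu}O_k$. An empty
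child spoils at most $(r+1)R^d$ points $x$, so the remaining points form a fraction
at most $Cv_k$ of $X_k$. A distribution within Wasserstein distance $w$ of the
standard normal is within Kolmogorov distance $Cw^{1/2}$ of it. Hence the empirical
distribution of $\tilde T_k(x)/\tau_k$ is within Kolmogorov distance
$C(E_k^{1/2}+v_k)$ of $\Phi$.

By \eqref{eq:holes}, \eqref{eq:typical} and the Cauchy--Schwarz inequality,
$\sum_k(E_k^{1/2}+v_k)\le CK\ell\gamma$. So at least $3K/4$ of the summands are at
most $C\ell\gamma$, which is small when $\gamma_0$ is small. For these $k$ the median
satisfies $|\log(\hat\tau_k/\tau_k)|\le C\ell\gamma$.

{\em Step 4: the fitted line is accurate.} By Step 3 and \eqref{eq:tau}, the true
line has at least $3K/4$ residuals of size at most $C\ell\gamma$. The fitted line
then has the same property. So the two lines differ by at most $C\ell\gamma$ at
$K/2$ or more indices. Two of these indices are at least $K/4$ apart, and their
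values of $\log b_k$ differ by at least $J/C$. This gives
$|\hat\nu-\nu|\le C\ell\gamma/J$. Since $|\log b_k|\le J$, it also gives
$|\hat t-\log V(\nu)|\le C\ell\gamma$. Finally, $\log V$ is Lipschitz on
$[\nu_L,\nu_U]$ and $\ell\le C\log(1/\gamma)$.
\end{proof}

If any fixed fraction of $n$ grid points is retained, $\gamma$ is of order
$1/\log n$. The errors in $\log\hat c$ and $\hat\nu$ are then at most of order
$\log\log n/\log n$ and $\log\log n/(\log n)^2$.

The same rates hold in the usual formulation of preferential sampling, with a nugget
and without any model for the sampling intensity. Suppose that, given $Z$, we draw
$n$ locations independently from a density bounded by a known $\kappa\ge1$, which may
depend on $Z$ and $n$ in any way. Add independent Gaussian errors of fixed variance,
independent of $(Z,S)$. Take $J=\lfloor\log_2n/(2\nu_U+d+1)\rfloor$, discard the cells
of level $J$ that hold fewer than $2^{-dJ}n/2$ points, and average the data within
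each of the others. At least $n/2$ points remain. With probability tending to one, no
cell holds more than $2\kappa2^{-dJ}n$ points, so the design is thick with
$\gamma=\log_2(4\kappa)/J$, and all the averaged errors are smaller than
$c^{1/2}2^{-\nu J}$. The proof of Lemma \ref{lem:basic}(iii) applies unchanged to cell
averages, and the errors add at most one to each $O_k$. Theorem \ref{thm:c} therefore
carries over.

\subsection{Estimation of the Smoothness}

The smoothness can be recovered from far thinner designs. Define
\[
\check\nu=\sup\{u\le\nu_U:\ \osc(S\cap Q)\le Jh_Q^u
\text{ for all cells $Q$ of level at most $J$}\},
\]
with $\check\nu=\nu_L$ if there is no such $u$. Each oscillation here is the error of
a best uniform polynomial fit to the data in $Q$. No mechanism can make the data look
rougher than the process. The point is that making them look smoother forces the
design to be small.

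We need a fact about polynomials. For a non-zero polynomial $P$ on a cube $Q$, divided
into $L^d$ equal subcubes,
\begin{equation}\label{eq:sublevel}
\{x\in Q:|P(x)|\le L^{-r}\sup\nolimits_Q|P|\}
\quad\text{meets at most $CL^{d-1}$ subcubes.}
\end{equation}
To see this, rescale $Q$ to the unit cube and call the set $A$. The inequality
$\sup_Q|P|\le\{4d/\mathrm{vol}(A)\}^{\deg P}\sup_A|P|$ of \citet{Brudnyi1973} gives
$\mathrm{vol}(A)\le4d/L$, so at most $4dL^{d-1}$ subcubes lie inside $A$. Any other
subcube that meets $A$ meets the zero set of $P^2-L^{-2r}\sup_QP^2$. The
$\epsilon$-neighbourhood of the zero set of a non-zero polynomial of bounded degree
has volume at most $C\epsilon$ in $Q$ \citep{Wongkew1993}, which bounds the number of
these subcubes.

\begin{theorem}\label{thm:nu}
Fix $\theta\in\Theta$, $\gamma<\nu_*=\min(\nu,1)$ and $\nu'>\nu$. With probability
tending to one as $J\to\infty$, we have $\nu\le\check\nu\le\nu'$ for all
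$(J,\gamma)$-thick sets $S$ simultaneously.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(ii) and a union bound, with probability tending to one,
\begin{equation}\label{eq:modulus}
\sup_D|Z|\le J,\qquad
\osc(Q)\le Jh_Q^\nu\ \text{ for all cells of level at most }J .
\end{equation}
This gives $\check\nu\ge\nu$. For the other inequality, let $K$ be a large fixed
integer, and in this proof put $L=2^{\lfloor J/K^2\rfloor}$, $M=L^K$ and
$\xi=L^{r+1}$. Call a cell $Q$ {\em flat} for a polynomial $P$ if
$\sup_Q|Z-P|\le\xi h_Q^\nu$.

{\em Step 1: few cells are flat.} We claim that, with probability tending to one, the
following holds for all polynomials $P$, cells $W$ and dyadic $q\in[2^{-J},h_W]$:
\begin{equation}\label{eq:flat}
\text{at most $\xi^2(h_W/q)^{d-\nu_*}$ subcells of $W$ of side $q$ are flat for $P$.}
\end{equation}
Fix $P$, $W$ and $q$. Let $U$ count the lower corners $x$ of these subcells at which
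$|Z(x)-P(x)|\le2\xi q^\nu$. Condition on the values at fewer than $p$ other corners,
the nearest being at distance $u\ge q$ from $x$. By Lemma \ref{lem:basic}(iv), $x$ is
counted with conditional probability at most $C\xi(q/u)^{\nu_*}$. Without conditioning,
the probability is at most $C\xi q^{\nu_*}$. In either case the sum over $x$, including
any repeated corners, is at most $Cp\xi J(h_W/q)^{d-\nu_*}$, because $\nu_*\le d$.
Expanding $U^p$ and conditioning successively gives
$EU^p\le\{Cp\xi J(h_W/q)^{d-\nu_*}\}^p$. Hence
\[
\pr\{U>\xi^2(h_W/q)^{d-\nu_*}\}\le(CpJ/\xi)^p .
\]
Under \eqref{eq:modulus}, a polynomial that has a flat cell is bounded by $J+\xi$ on
that cell, so its coefficients are at most $2^{CJ}$. The polynomials with such
coefficients have a $2^{-\nu J}$-net, in the supremum norm on $D$, with at most
$2^{CJ}$ elements. There are also at most $2^{CJ}$ pairs $(W,q)$. Since $\xi$ grows
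exponentially in $J$, a union bound with a large fixed $p$ proves \eqref{eq:flat}.

{\em Step 2: $Z$ is close to a polynomial only on a small set.} Assume
\eqref{eq:modulus} and \eqref{eq:flat}. Let $W$ be a cell of side $M^{-k}$ with $k<K$,
let $P$ be a polynomial, and put
\[
A=\{x\in W:|Z(x)-P(x)|\le(h_W/M)^\nu\}.
\]
Consider the subcells of $W$ of side $h_WL^{-i}$ $(i=0,\dots,K)$. Suppose that one of
them, $Q$, has $i<K$ and is not flat. By \eqref{eq:modulus} there is a polynomial $P_Q$
with $|Z-P-P_Q|\le Jh_Q^\nu$ on $Q$. Then $\sup_Q|P_Q|\ge(\xi-J)h_Q^\nu$, while
$|P_Q|\le(J+1)h_Q^\nu$ on $A\cap Q$. For large $J$, \eqref{eq:sublevel} shows that $A$
meets at most $CL^{d-1}$ of the $L^d$ subcells of $Q$ in the next generation.

Now classify the subcells of side $h_W/M$ that meet $A$ by the generation $i$ of the
smallest flat cell containing them, with $i=0$ if there is none. As $d-1\le d-\nu_*$,
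their number is at most
\begin{equation}\label{eq:count}
\sum_{i=0}^K\xi^2L^{i(d-\nu_*)}L^d(CL^{d-1})^{K-i}
\le C_KL^{d+2r+2}M^{d-\nu_*},
\end{equation}
where $C_K$ does not depend on $J$.

{\em Step 3: iteration.} Choose an integer $k_0$ with $k_0(\nu'-\nu)>\nu$, and suppose
that $\check\nu>\nu'$. For large $J$, every cell $W$ of side $M^{-k}$ with
$k_0\le k<K$ has $\osc(S\cap W)\le Jh_W^{\nu'}\le(h_W/M)^\nu$. So $S\cap W$ lies in a
set $A$ as in Step 2. Applying \eqref{eq:count} at each of these $k$ gives
\[
N_J(S)\le2^{dK^2}M^{dk_0}\big(C_KL^{d+2r+2}M^{d-\nu_*}\big)^K .
\]
Since $M=L^K\le2^{J/K}$, it follows that
\[
J^{-1}\log_2N_J(S)\le d-\nu_*+(dk_0+d+2r+2)/K+o(1).
\]
For large $K$ this is less than $d-\gamma$, so $S$ is not thick.
\end{proof}

\subsection{Prediction at New Locations}

Fix $s_0\in D$. Let $j\in\{1,\dots,2J\}$ be the largest level at which $s_0$ lies in a
full block, and let $h=2^{-j}$. Thus $h$ measures the spacing of the design near $s_0$.
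With $\hat c$ and $\hat\nu$ from Theorem \ref{thm:c}, and $0<\eta<1/2$, consider the
interval
\begin{equation}\label{eq:interval}
\tilde Z(s_0)\pm C_0\,\hat c^{1/2}h^{\hat\nu}\{\log(j/\eta)\}^{1/2}.
\end{equation}
If there is no such block, take the whole line.

\begin{theorem}\label{thm:pred}
There is a constant $C_0$ such that, under the conditions of Theorem \ref{thm:c} and
with probability at least $1-\eta-2^{1-J}$, the interval \eqref{eq:interval} contains
$Z(s_0)$ for all $(J,\gamma)$-thick sets $S$ simultaneously.
\end{theorem}

\begin{proof}
At each level $j$, at most $R^d$ blocks of cells contain $s_0$. Apply Lemma
\ref{lem:basic}(ii) to each, with $x^2=\log(2R^dj^2/\eta)$. With probability at least
$1-\eta$, all these blocks at all levels have oscillation at most
$Cc^{1/2}2^{-j\nu}\{\log(j/\eta)\}^{1/2}$. By Lemma \ref{lem:basic}(iii), three times
this quantity bounds $|\tilde Z(s_0)-Z(s_0)|$. On the event of Theorem \ref{thm:c}, the
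ratio of $\hat c^{1/2}2^{-j\hat\nu}$ to $c^{1/2}2^{-j\nu}$ lies in $[1/C,C]$ for all
$j\le2J$.
\end{proof}

Between the points of a fixed grid of spacing $h$, the kriging standard error is of
order $c^{1/2}h^\nu$. Protection against every mechanism therefore costs a factor of
order $\{\log\log(1/h)\}^{1/2}$, and it does not require an estimate of the range.

\section{Lower Bounds}

\subsection{Setup}

Suppose that processes $Z$ and $Z'$, with parameters $\theta$ and $\theta'$, are defined
on one probability space and agree on a thick set $S$ with probability at least
$\pi_0>0$. Replace $S$ by $\Lambda_J$ when this fails. The conditional laws of $S$ given
$Z$ and given $Z'$ are two sampling mechanisms, and they produce identical data with
probability at least $\pi_0$. No estimator can then be accurate under both. A coupling of
the values on $\Lambda_J$ is enough, since the rest of each path can be drawn from its
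conditional law.

Our couplings use the ordering of inverse covariance matrices that also underlies Lemma 1
of \citet{Kaufman2013}. It shows that variance can be added locally while usually changing
nothing at all.

\begin{lemma}\label{lem:couple}
Let $\Sigma$ be positive definite. Let $\Delta_1,\dots,\Delta_m$ be positive
semi-definite, with $\Delta_i$ vanishing outside $A_i\times A_i$, and let
$t_i\ge\tr(\Sigma^{-1}\Delta_i)/2$. Take $X\sim N(0,\Sigma)$, and declare each index $i$
active with probability $1-e^{-t_i}$, independently of the other indices and of $X$. Then
one can construct $X'\sim N(0,\Sigma+\sum_i\Delta_i)$ that agrees with $X$ outside the
union of the active sets $A_i$.
\end{lemma}

\begin{proof}
Let $p_i$ be the centred normal density with covariance
$\Sigma_i=\Sigma+\Delta_1+\dots+\Delta_i$. Both $\Sigma_{i-1}^{-1}-\Sigma_i^{-1}$ and
$\Sigma^{-1}-\Sigma_{i-1}^{-1}$ are positive semi-definite. Hence, everywhere,
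\[
p_i/p_{i-1}\ge\det(I+\Sigma_{i-1}^{-1}\Delta_i)^{-1/2}\ge e^{-t_i}.
\]
So $p_i=e^{-t_i}p_{i-1}+(1-e^{-t_i})q_i$ for some density $q_i$. The coordinates outside
$A_i$ have the same marginal law under $p_i$ and $p_{i-1}$, and hence under $q_i$. Start
from $X$ and take $i=1,\dots,m$ in turn. If $i$ is inactive, do nothing. If it is active,
redraw the coordinates in $A_i$ from their conditional law under $q_i$ given the others.
After step $i$ the vector has density $p_i$.
\end{proof}

Next we split a change of Mat\'ern covariance into local pieces. Let $\psi$ be the Fourier
transform of a smooth, even probability density supported in $[-1/2,1/2]$. For $t,z>0$,
let $\phi_{t,z}$ be the function on $\mathbb{R}^d$ with Fourier transform
$\psi\{t(z+\|\omega\|^2)^{1/2}\}$, and let $g_{t,z}=\hat\phi_{t,z}^2$. The function
$\phi_{t,z}$ is smooth, real and even. It vanishes for $\|x\|\ge t/2$, because solutions
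of $\partial_v^2u=\nabla^2u-zu$ propagate at speed at most one; this is the device of
\citet{Bauerschmidt2013}. A change of variable gives
\begin{equation}\label{eq:mixture}
(z+\|\omega\|^2)^{-\alpha}
=\frac1{m_\alpha}\int_0^\infty t^{2\alpha}g_{t,z}(\omega)\,\frac{dt}t,\qquad
m_\alpha=\int_0^\infty u^{2\alpha-1}\psi(u)^2\,du .
\end{equation}

We use the following subsets of $\Lambda_J$, which we call {\em patches}. The only patch of
level $0$ is $\Lambda_J$. For $1\le j\le J$, each half-open dyadic cube
$Q\subset\mathbb{R}^d$ of side $2^{-j}$ gives the patch $3Q\cap\Lambda_J$ of level $j$, if
this is non-empty; here $3Q$ is the union of $Q$ and its neighbours. The patches of level
$J+1$ are the single points. Every point lies in exactly $3^dJ+2$ patches.

\begin{lemma}\label{lem:pieces}
Let $f_*\ge C^{-1}(1+\|\omega\|^2)^{-\alpha}$ be a spectral density, with covariance matrix
$\Sigma_*$ on $\Lambda_J$. For a function $e\ge0$ put
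\[
e_0=\sup_{t>1}\frac{e(t)}{t^2},\qquad
e_j=\sup_{2^{-j}<t\le2^{1-j}}e(t)\quad(1\le j\le J),\qquad
e_{J+1}=\sup_{t\le2^{-J}}e(t)(2^Jt)^\nu ,
\]
and suppose that these are finite. The covariance matrix on $\Lambda_J$ of the spectral
density $\int_0^\infty e(t)t^{2\alpha}g_{t,z}\,dt/t$ is a sum of positive semi-definite
matrices $\Delta$, one supported on each patch. For a patch of level $j$,
$\tr(\Sigma_*^{-1}\Delta)\le Ce_j$, uniformly for $z$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
The covariance between $x$ and $y$ is
\[
(2\pi)^d\int_0^\infty e(t)t^{2\alpha}\int_{\mathbb{R}^d}
\phi_{t,z}(x-u)\phi_{t,z}(y-u)\,du\,\frac{dt}t .
\]
Assign the part with $2^{-j}<t\le2^{1-j}$ and $u\in Q$ to the patch $3Q\cap\Lambda_J$,
outside which it vanishes. Assign the part with $t>1$ to level $0$. Since $\psi$ decays
rapidly, $I(t)=\int g_{t,z}/f_*$ is at most $Ct^{-2\alpha-d}$ for $t\le1$ and decays faster
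than any power as $t\to\infty$. By Lemma \ref{lem:basic}(iv), the trace for a patch of level
$1\le j\le J$ is at most
\[
C2^{-jd}\int_{2^{-j}}^{2^{1-j}}e(t)t^{2\alpha}I(t)\,\frac{dt}t\le Ce_j .
\]
At level $0$, only a set of $u$ of volume $Ct^d$ contributes, so the trace is at most
$C\int_1^\infty e(t)t^{2\alpha+d}I(t)\,dt/t\le Ce_0$.

The part with $t\le2^{-J}$ is diagonal on $\Lambda_J$. As $\int g_{t,z}\le Ct^{-d}$, its
entries are at most $C\int_0^{2^{-J}}e(t)t^{2\nu}\,dt/t\le Ce_{J+1}2^{-2\nu J}$. Lemma
\ref{lem:basic}(iv) gives $(\Sigma_*^{-1})_{ss}\le C2^{2\nu J}$, which completes the proof.
\end{proof}

\subsection{Parameter Estimation}

\begin{theorem}\label{thm:lower}
Let $\theta,\theta'\in\Theta$. In each case below, processes $Z$ and $Z'$ with these
parameters can be coupled as stated.
\begin{enumerate}
\item Suppose that $\rho=\rho'$, $1/J\le\gamma\le1$ and
$|\log(c'/c)|+J|\nu'-\nu|\le\gamma/C_1$, where $C_1$ depends only on $d,\rho,\nu_L$ and
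$\nu_U$. Then $Z$ and $Z'$ agree on a $(J,\gamma)$-thick subset of $\Lambda_J$ with
probability at least $1-\gamma/2$.
\item Suppose that $(c,\nu)=(c',\nu')$ and $\epsilon>0$. Then $Z$ and $Z'$ agree on at least
a fraction $1-\epsilon$ of $\Lambda_J$, with probability bounded away from zero as
$J\to\infty$.
\item Suppose that $\nu<\nu'$ and $\gamma>\min(\nu,1)$. Then $Z$ and $Z'$ agree on a
$(J,\gamma)$-thick set, with probability bounded away from zero as $J\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Part 1.} We may assume that $\nu'\le\nu$ and $c=1$. Put
$\delta=|\log c'|+J|\nu'-\nu|$, which is small when $C_1$ is large, and put $z=\rho^{-2}$.
By \eqref{eq:mixture}, $f_\theta=\int w(t)g_{t,z}\,dt/t$ with
$w(t)=c\,a_\nu m_\alpha^{-1}t^{2\alpha}$. The density $f_{\theta'}$ has the same form with a
weight $w'$, and
\begin{equation}\label{eq:ratio}
|\log\{w'(t)/w(t)\}|\le C\delta(1+|\log t|/J).
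\end{equation}
Let $f_*=\int\min(w,w')g_{t,z}\,dt/t$. For $t\le1$ we have $w'\ge w/C$. As $\psi(0)=1$, it
follows that
\[
f_*\ge C^{-1}\int_0^1t^{2\alpha}g_{t,z}\,\frac{dt}t\ge C^{-1}(1+\|\omega\|^2)^{-\alpha}.
\]

Both $f_\theta-f_*$ and $f_{\theta'}-f_*$ have the form in Lemma \ref{lem:pieces}, with
$e\le C|w'/w-1|$. By \eqref{eq:ratio}, $e\le C\delta$ on $[2^{-J},1]$, and
$e\le C\delta(1+\log t)t^{C\delta}$ for $t>1$. For $u=2^Jt\le1$ it gives
$e\le C\delta(1+|\log u|)u^{-C\delta}$. Hence $e_j\le C\delta$ for all $j=0,\dots,J+1$.

Start from one vector with covariance $\Sigma_*$ and apply Lemma \ref{lem:couple} twice,
independently, to obtain $Z$ and $Z'$ on $\Lambda_J$. Call a patch active if it is active in
either application. We may arrange that patches are independently active with the common
probability $1-e^{-\delta'}$, where $\delta'=C\delta$. The processes agree on the set $S$ of
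points that lie in no active patch. For large $C_1$,
\[
E|S|=n\,e^{-(3^dJ+2)\delta'}\ge n\,2^{-\gamma J/2}.
\]

If two points have $k$ patches in common, the probability that both lie in $S$ is
$e^{k\delta'}$ times the product of the marginal probabilities. If the highest level of a
common patch is $j$, then $k\le3^d(j+1)$, and such pairs form a fraction at most $C2^{-jd}$
of all pairs. Therefore
\[
\frac{\Var|S|}{(E|S|)^2}\le C\sum_{j\ge0}2^{-jd}\big\{e^{3^d(j+1)\delta'}-1\big\}\le C\delta .
\]
By Chebyshev's inequality, $|S|\ge2^{-1/2}E|S|$ except with probability $C\delta\le\gamma/2$.
Since $\gamma J\ge1$, this gives $N_J(S)=|S|\ge n2^{-\gamma J}$.

{\em Part 2.} Suppose that $\rho<\rho'$. Then
\[
f_{\theta'}-f_\theta=c\,a_\nu\alpha\int_{\rho'^{-2}}^{\rho^{-2}}
(z+\|\omega\|^2)^{-\alpha-1}\,dz .
\]
By \eqref{eq:mixture}, the integrand has the form in Lemma \ref{lem:pieces} with
$e(t)=t^2/m_{\alpha+1}$. Take $f_*=f_\theta$, integrate the pieces over $z$, and apply Lemma
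\ref{lem:couple} with $t_i=C4^{-j}$ at level $j$. Choose $j_0$, independent of $J$, so that the
active patches of level above $j_0$ cover an expected fraction at most $\epsilon/2$ of
$\Lambda_J$. With probability at least $1/2$ they cover a fraction at most $\epsilon$.
Independently, the boundedly many patches of level at most $j_0$ are all inactive with
probability bounded away from zero.

{\em Part 3.} Take $Z$ and $Z'$ independent, and let $G=\{s\in D:Z(s)=Z'(s)\}$. If $\nu<1$,
then $Z-Z'$ is a stationary Gaussian process whose variogram is bounded above and below by
multiples of $\|u\|^{2\nu}$ on bounded sets. The zero set of such a process in a cube has
Hausdorff dimension $d-\nu$ with positive probability
(\citealp[Section 8.4]{Adler1981}; \citealp[Theorem 7.1]{Xiao2009}). If $\nu\ge1$, then with
positive probability $Z-Z'$ is positive on one ball in $D$ and negative on another. Every
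segment joining the two balls meets $G$, so $G$ has Hausdorff dimension at least $d-1$.

Lower box dimension is at least Hausdorff dimension. So in both cases, with positive
probability, $N_J(G)\ge2^{(d-\gamma)J}$ for all large $J$. Take one point of $G$ from each cell
of level $J$ that meets it.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. If $\limsup\gamma_J>\min(\nu_L,1)$, apply
part 3 along a subsequence, with $\nu=\nu_L$. If $\gamma_J$ does not tend to zero, apply part 1
along a subsequence, with $\nu'=\nu$ and a fixed $c'\ne c$ close to $c$. For the range, apply
part 2 with $\epsilon\le1/2$, noting that half of $\Lambda_J$ is $(J,1/J)$-thick.

Part 1 also gives rates. For any estimator of $\log c$ there are a parameter and a mechanism,
returning $(J,\gamma)$-thick designs, under which the error is at least $\gamma/(2C_1)$ with
probability at least $1/4$. The same holds for $\nu$ with $\gamma/(2C_1J)$, once $J$ is large.
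Theorem \ref{thm:c} is thus minimax for both parameters up to the factor $\log(1/\gamma)$.

Part 2 can be read as a version of Zhang's theorem that is valid in all dimensions. When
$d\ge4$, measures with the same $c$ and $\nu$ but different ranges are mutually singular.
Withholding an arbitrarily small fraction of the grid removes the possibility of telling them
apart with certainty.

\subsection{Prediction}

The iterated logarithm in \eqref{eq:interval} is needed even when $\theta$ is known and the
mechanism only chooses among complete grids. The argument is an optional stopping construction
in the spirit of \citet{Farrell1964}.

\begin{theorem}\label{thm:predlower}
Fix $\theta$ and let $s_0=(1/3,\dots,1/3)$. There is $\epsilon>0$ with the following property.
For each $j$, let $I_j$ be any interval computed from the values on $\Lambda_j$, of length at
most $\epsilon2^{-j\nu}(\log j)^{1/2}$. Then there are mechanisms returning one of
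$\Lambda_J,\dots,\Lambda_{2J}$ under which the reported interval covers $Z(s_0)$ with
probability at most $1/2+o(1)$.
\end{theorem}

\begin{proof}
Let $\mathcal{F}_j$ be generated by the values on $\Lambda_j$. Let $\mu_j$ and $\varsigma_j^2$ be
the conditional mean and variance of $Z(s_0)$ given $\mathcal{F}_j$. For large $j$, the point
$s_0$ lies in a block of level $j$ that is full for $\Lambda_j$, and it is at distance at least
$2^{-j}/3$ from $\Lambda_j$. By Lemma \ref{lem:basic}, $\varsigma_j2^{j\nu}$ lies in $[1/C,C]$.
Fix $k$ such that $\varsigma_{j+k}^2\le\varsigma_j^2/2$ for all large $j$.

Given $\mathcal{F}_j$, the variable $\mu_{j+k}$ is normal with variance at least
$\varsigma_j^2/2$. For small $\epsilon$ and large $j$, it therefore falls outside $I_j$ with
conditional probability at least $2\Phi\{-C\epsilon(\log j)^{1/2}\}\ge j^{-1/2}$. This happens for
some $j\in\{J,J+k,\dots\}$ with $j\le2J$, except with probability at most
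$\{1-(2J)^{-1/2}\}^{J/k}$, which tends to zero.

Let the mechanism return $\Lambda_j$ for the first such $j$, and $\Lambda_J$ if there is none. The
event that $j$ is the first lies in $\mathcal{F}_{j+k}$. Given $\mathcal{F}_{j+k}$, the law of
$Z(s_0)$ is symmetric about $\mu_{j+k}$. On that event $\mu_{j+k}\notin I_j$, so $Z(s_0)$ lies
outside $I_j$ with conditional probability at least $1/2$.
\end{proof}

\section{Discussion}

Two gaps remain in the theory. The upper and lower bounds for $c$ differ by the factor
$\log(1/\gamma)$, which is of order $\log\log n$ when a fixed fraction of a grid is retained. It
arises because each window spans about $\log(1/\gamma)$ dyadic scales but is used at only one of
them. We also have not settled whether $\nu$ is estimable exactly at the critical dimension
$d-\min(\nu,1)$.

Our estimators were designed to establish the thresholds. Their constants are large, and we make
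no claim about their behaviour at realistic sample sizes. The slow rates, however, are a feature
of the problem. With a fixed fraction of a grid retained, Theorem \ref{thm:lower} shows that no
method can guarantee an error in $\log c$ of smaller order than $1/\log n$. Root-$n$ standard
errors therefore rest on an assumption about the design, while consistency does not. The
mechanisms in the lower bounds act at all scales at once, and it would be useful to know which
weak restrictions on the mechanism restore polynomial rates.

We have worked with an isotropic, stationary model, and we have allowed measurement error only
when selection does not depend on the errors. Apart from the bound $f\le C\|\omega\|^{-2\alpha}$,
the proof of Theorem \ref{thm:c} uses the model only through the variance approximation
\eqref{eq:tau}. We therefore expect it to extend to other spectral densities with power law
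tails. The natural conjecture is that two such models can be told apart under every selection of
full dimension exactly when the ratio of their spectral densities does not tend to one. That is
the case in which the condition of \citet{Stein1993} for asymptotically correct kriging fails,
and Theorem \ref{thm:main} confirms the conjecture within the Mat\'ern family.

\end{document}
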